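# A short proof of the existence of local foliations by spheres of constant $k$-curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ye (for $k=1$) and Mahmoudi (for all $k$) proved that a punctured neighbourhood of a nondegenerate critical point of the scalar curvature is foliated by spheres of constant $k$-curvature. We give a short, self-contained proof. It uses the implicit function theorem once and never computes the fundamental forms of a perturbed sphere. The estimate on the centres that makes the spheres a foliation comes from an exact symmetry: the centre is an even function of the signed radius.

## 1. Introduction

Let $(M^{n+1},g)$ be a smooth Riemannian manifold with scalar curvature $R$. For a small embedded sphere with outward unit normal $\nu$, let $A=\nabla\nu$ be the shape operator. Its *$k$-curvature* is $H_k=\sigma_k(A)$, the $k$-th elementary symmetric function of the principal curvatures. Let $\mathbb S\subset\mathbb R^{n+1}$ be the unit sphere. We identify the tangent spaces near a given point with $\mathbb R^{n+1}$ by a smooth orthonormal frame.

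**Theorem.** *Let $1\le k\le n$, and let $p_0$ be a nondegenerate critical point of $R$. There are $\rho_0>0$, points $p(\rho)$ and a smooth function $u(\rho,x)$ such that*
$$X(\rho,x)=\exp_{p(\rho)}\big(\rho\,(1+u(\rho,x))\,x\big),\qquad 0<\rho<\rho_0,\quad x\in\mathbb S,$$
*has the following properties.*

1. *Each $S_\rho=X(\rho,\mathbb S)$ is a smooth embedded sphere with $H_k=\binom nk\rho^{-k}$.*
2. *$X$ is a diffeomorphism from $(0,\rho_0)\times\mathbb S$ onto $\Omega\setminus\{p_0\}$, where $\Omega$ is an open neighbourhood of $p_0$. Thus the $S_\rho$ foliate $\Omega\setminus\{p_0\}$.*
3. *We have $\operatorname{dist}(p(\rho),p_0)\le C\rho^2$ and $\|u(\rho,\cdot)\|_{C^m(\mathbb S)}\le C_m\rho^2$ for every $m$. Moreover, $S_\rho$ is the normal graph of a function $w_\rho$ over the geodesic sphere of radius $\rho$ about $p_0$, with $\|w_\rho\|_{C^m(\mathbb S)}\le C_m\rho^2$.*

This is Theorem 1.1 of Mahmoudi [5], together with the estimates stated after it.

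### Previous proofs

Ye [8] proved the case $k=1$. He rescales the metric, perturbs a geodesic sphere with movable centre, and applies the implicit function theorem twice. To obtain a foliation he must also show that $p'(0)=0$. He does so by examining the parity of the terms of order four in the radius, including derivatives of the linearised operator. A recent account of this proof is in [6, §2].

Mahmoudi [5] proved the theorem for all $k$. His main technical step is an explicit expansion of the metric and of both fundamental forms of a perturbed geodesic sphere. This is followed by two fixed point arguments, Lipschitz estimates in the centre, and three separate cancellations at order four.

Smith [7] extended the existence statement to general curvature functions and to prescribed curvature, by an argument that he describes as a mild simplification of Ye's. In the analogous Willmore problem, the $O(\rho^2)$ bound on the centres is again the main point in proving that the spheres foliate [4, §5].

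### What is new

The theorem is known, and the contribution here is a simpler proof. We keep Ye's rescaling, his movable centre and his ansatz $u=r^2v$. We also use his observation that the obstruction to solving the equation is $dR$, which we reprove in a few lines. The simplifications are these.

- **No term of order four is examined.** For signed radius $r$, the equation is invariant under $(r,x)\mapsto(-r,-x)$. Uniqueness then gives $p(-r)=p(r)$. This replaces the term-by-term parity analysis.
- **No expansion of perturbed spheres in $M$ is needed.** The changes in the metric and in the graph are both of order $r^2$, so their effects add up to an error of order $r^4$. Each effect is read off from the variation formula for the *mean* curvature, for all $k$ at once. We use no curvature expansion of the metric in normal coordinates.
- **The centre and the graph are found together.** One application of the implicit function theorem suffices, with no reduced problem and no contraction estimates.

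Dividing an equation by a small parameter and deducing evenness from uniqueness are familiar devices in bifurcation theory; see [1, 3].

## 2. Standard facts

Fix $\alpha\in(0,1)$. We use the implicit function theorem in Banach spaces, Schauder regularity [2, Chapter 6 and Lemma 17.16], the contracted Bianchi identity $\operatorname{div}\operatorname{Ric}=\frac12dR$, and the following two facts.

**Variation of mean curvature.** If a hypersurface moves with velocity $f\nu$, then
$$\tfrac{d}{dt}\operatorname{tr}A=-\Delta f-\big(\operatorname{tr}A^2+\operatorname{Ric}(\nu,\nu)\big)f. \tag{1}$$

**Spherical harmonics.** The kernel of $L=\Delta_{\mathbb S}+n$ is the space $\Lambda$ of linear functions. The $L^2$-projection $\Pi$ onto $\Lambda$ annihilates the range of $L$, all even functions, and all homogeneous harmonic cubics. The operator $L$ is an isomorphism from
$$V=C^{2,\alpha}(\mathbb S)\cap\ker\Pi\qquad\text{onto}\qquad W=C^{0,\alpha}(\mathbb S)\cap\ker\Pi .$$

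From now on, $O(r^j)$ means $r^j$ times a map that is *smooth in all its variables*, including at $r=0$. By Taylor's formula with integral remainder, a smooth map is $O(r^j)$ exactly when its $r$-derivatives of order less than $j$ vanish on $\{r=0\}$.

## 3. Proof of the theorem

### Step 1. The equation and its symmetry

For $p$ in a small neighbourhood $U$ of $p_0$, let $g_p(y)$ be the matrix of $\exp_p^*g$ at $y\in\mathbb R^{n+1}$. For small $r$ **of either sign**, define a metric on the ball $\{|y|<2\}$ by the matrix
$$g_{r,p}(y)=g_p(ry).$$
For $r\neq0$, this is the pullback of $r^{-2}g$ under $y\mapsto\exp_p(ry)$.

Let $u\in C^{2,\alpha}(\mathbb S)$ satisfy $|u|<1$. Denote by $B(r,p,u)$ the shape operator of the embedded sphere $x\mapsto(1+u(x))x$, for the metric $g_{r,p}$ and the outward normal. We regard $B$ as an endomorphism of $T\mathbb S$, and put
$$F(r,p,u)=\frac{\binom nk-\sigma_k(B(r,p,u))}{\binom{n-1}{k-1}}.$$
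For $r>0$, the equation $F=0$ says exactly that the sphere $x\mapsto\exp_p(r(1+u(x))x)$ has $H_k=\binom nk r^{-k}$. Expanding $\sigma_k$ about the identity gives
$$F=-\operatorname{tr}(B-I)+q(B-I), \tag{2}$$
where $q$ is a polynomial with no constant or linear term.

In local coordinates, $B$ is a smooth function of $x$, the 2-jet of $u$, and the 1-jet of $g_{r,p}$ at $(1+u(x))x$. Composition with a smooth function is a smooth operation on Hölder spaces. Hence $B$ and $F$ are smooth maps of $(r,p,u)$ with values in $C^{0,\alpha}$.

In normal coordinates, $g_p(0)=I$ and $dg_p(0)=0$. So $g_{r,p}=I+O(r^2)$, and therefore
$$B(r,p,0)=I+O(r^2),\qquad F(r,p,u)=F_0(u)+r^2G(r,p,u). \tag{3}$$
Here $G$ is smooth, and $F_0$ is the operator $F$ for the Euclidean metric, so $F_0(0)=0$.

Finally, write $u^*(x)=u(-x)$. The map $y\mapsto-y$ is an isometry from $g_{-r,p}$ to $g_{r,p}$. It takes the graph of $u^*$ to the graph of $u$ and preserves outward normals. Hence
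$$F(-r,p,u^*)=F(r,p,u)^*. \tag{4}$$

### Step 2. The expansion

Put $Q_p(x)=\operatorname{Ric}_p(x,x)$ and $P_p(x)=(\nabla_x\operatorname{Ric})_p(x,x)$.

**Lemma.** *For $v\in C^{2,\alpha}(\mathbb S)$,*
$$F(r,p,r^2v)=r^2\big(Lv+\tfrac13Q_p\big)+\tfrac14r^3P_p+O(r^4). \tag{5}$$
*Moreover, $\Pi Q_p=0$ and $\Pi P_p=\frac{2}{n+3}\,dR_p$.*

*Proof.* Since $G(r,p,r^2v)=G(r,p,0)+O(r^2)$, equation (3) gives
$$F(r,p,r^2v)=F_0(r^2v)+F(r,p,0)+O(r^4).$$

The first term is Euclidean. Formula (1) on the unit sphere, together with (2), gives $DF_0(0)=L$. So $F_0(r^2v)=r^2Lv+O(r^4)$.

The second term concerns only geodesic spheres. Fix $p$ and $x$, and set
$$\gamma(r)=\exp_p(rx),\qquad Z(r)=B(r,p,0)(x)-I,\qquad z=\operatorname{tr}Z.$$
For $r>0$, the geodesic sphere of radius $r$ about $p$ has shape operator $(I+Z)/r$ at $\gamma(r)$. These spheres move with velocity $\nu=\gamma'$, so (1) with $f=1$ reads
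$$\Big(\frac{n+z}{r}\Big)'=-\frac{n+2z+\operatorname{tr}Z^2}{r^2}-\operatorname{Ric}(\gamma',\gamma').$$
Multiply by $r^2$. Since $Z=O(r^2)$ and $\gamma'$ is parallel, we get
$$(rz)'=-r^2\operatorname{Ric}(\gamma',\gamma')-\operatorname{tr}Z^2=-r^2Q_p(x)-r^3P_p(x)+O(r^4).$$
Integrating from $0$ and using (2),
$$F(r,p,0)=-z+O(r^4)=\tfrac13r^2Q_p+\tfrac14r^3P_p+O(r^4).$$
This identifies Taylor coefficients of a smooth map, so it holds for both signs of $r$. Thus (5) is proved.

Since $Q_p$ is even, $\Pi Q_p=0$. For the cubic $P_p$, the Bianchi identity gives
$$\Delta_{\mathbb R^{n+1}}P_p=2\,dR_p(x)+4\,(\operatorname{div}\operatorname{Ric})_p(x)=4\,dR_p(x).$$
For linear $\ell$ we have $\Delta_{\mathbb R^{n+1}}(|x|^2\ell)=2(n+3)\ell$. So $P_p-\frac2{n+3}|x|^2dR_p(x)$ is a homogeneous harmonic cubic, and $\Pi$ annihilates it. ∎

### Step 3. Solving the equation

For $p\in U$, $v\in V$ and small $r\ne0$, define
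$$\Psi(r,p,v)=\Big(r^{-3}\,\Pi F(r,p,r^2v),\ \ r^{-2}(1-\Pi)F(r,p,r^2v)\Big)\in\Lambda\times W.$$
By the Lemma and $\Pi L=0$, the map $\Psi$ extends smoothly across $r=0$, with
$$\Psi(0,p,v)=\Big(\tfrac1{2(n+3)}\,dR_p,\ \ Lv+\tfrac13Q_p\Big).$$
This vanishes at $(p_0,v_0)$, where $v_0=-\frac13L^{-1}Q_{p_0}\in V$. Its derivative in $(p,v)$ at that point is block triangular. The diagonal blocks are $\frac1{2(n+3)}\operatorname{Hess}_{p_0}R$ and $L:V\to W$, and both are invertible.

The implicit function theorem gives a smooth curve $(p(r),v(r))$, $|r|<\varepsilon$, through $(p_0,v_0)$, whose graph is the zero set of $\Psi$ near $(0,p_0,v_0)$. Setting $u(r,\cdot)=r^2v(r)$, we have
$$F\big(r,p(r),u(r,\cdot)\big)=0. \tag{6}$$

The function $u$ is jointly smooth in $(r,x)$, by the usual bootstrap. Indeed, the linearisation of (6) in $u$ at $r=0$ is $L$, so (6) is uniformly elliptic along $u$ once $\varepsilon$ is small. Schauder theory then bounds $u(r,\cdot)$ in every $C^m(\mathbb S)$, locally uniformly in $r$. The same follows for each $\partial_r^ju$ by induction on $j$, since it solves the linearised equation with a right-hand side involving only lower $r$-derivatives of $u$. This proves assertion 1.

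### Step 4. The centre is even in $r$

Since $Q_{p_0}$ is even and $L$ commutes with $*$, we have $v_0^*=v_0$. By (4), the curve
$$r\mapsto\big(p(-r),\,v(-r)^*\big)$$
therefore also passes through $(p_0,v_0)$ and solves $\Psi=0$. Local uniqueness gives $p(-r)=p(r)$ for small $r$. In particular,
$$p'(0)=0. \tag{7}$$

### Step 5. The foliation

Use normal coordinates at $p_0$, so that $p_0=0\in\mathbb R^{n+1}$. The formula for $X(r,x)$ in the theorem defines a smooth map for small $r$ of either sign. We have $X(0,x)=0$ and, by (7),
$$\partial_rX(0,x)=p'(0)+x=x.$$
Hence $X=rY$, where $Y$ is smooth and $Y(0,x)=x$. For $r>0$, the expression of $X$ in polar coordinates is
$$\Theta(r,x)=\Big(r\,|Y(r,x)|,\ \frac{Y(r,x)}{|Y(r,x)|}\Big)\in\mathbb R\times\mathbb S .$$

The map $\Theta$ is smooth across $r=0$ and fixes $\{0\}\times\mathbb S$ pointwise. The $r$-derivative of its first component equals $1$ on this set, so its differential is invertible there. A local diffeomorphism that is injective on a compact set is injective near that set. Thus, for small $\rho_0$, the map $\Theta$ is a diffeomorphism from $(-\rho_0,\rho_0)\times\mathbb S$ onto an open neighbourhood of $\{0\}\times\mathbb S$. It preserves the sign of the first coordinate, so restricting to $r>0$ proves assertion 2.

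Decrease $\rho_0$ if necessary. The first two estimates of assertion 3 follow from (7) and $u=O(r^2)$. The map $\theta_\rho=Y(\rho,\cdot)/|Y(\rho,\cdot)|$ is $C^1$-close to the identity, so it is a diffeomorphism of $\mathbb S$. Consequently
$$S_\rho=\big\{\exp_{p_0}\big((\rho+w_\rho(x))\,x\big):x\in\mathbb S\big\},\qquad w_\rho=\rho\,\big(|Y(\rho,\cdot)|-1\big)\circ\theta_\rho^{-1}=O(\rho^2).$$
This proves assertion 3 and completes the proof. ∎

**Remark.** The function $\sigma_k$ entered only through (2). Let $\phi$ be any smooth conjugation-invariant function on $n\times n$ matrices near $I$, with $d\phi_I\ne0$. Invariance forces $d\phi_I=c\operatorname{tr}$ with $c\neq0$. Then $F=(\phi(I)-\phi(B))/c$ satisfies (2) with a smooth $q$ such that $q(0)=0$ and $dq_0=0$. The same proof gives a foliation whose leaves satisfy $\phi(\rho A)=\phi(I)$. This covers, for example, the quotients $H_k/H_l$ with $k\ne l$; compare the existence theorem in [7].
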